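\documentclass[a4paper, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\renewcommand{\S}{\Sigma}
\renewcommand{\L}{\mathcal L}
\renewcommand{\H}{\mathcal H}
\newcommand{\V}{\mathcal V}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\ID}{\mathrm{ID}}
\newcommand{\GP}{\mathrm{GP}}
\newcommand{\TT}{\mathrm{TT}}
\newcommand{\g}{{\tilde g}}
\newcommand{\h}{{\tilde h}}
\newcommand{\m}{{\tilde m}}
\newcommand{\tk}{{\tilde k}}
\newcommand{\tp}{{\tilde p}}
\newcommand{\na}{\nabla}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\supp}{supp}
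\DeclareMathOperator{\WF}{WF}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\title{Free initial data for the linearised Einstein equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Cauchy problem for the linearised Einstein equation is known to be well-posed as a map from compactly supported constrained data, modulo gauge, to solutions, modulo gauge.

We first show that it is well-posed for \emph{free} data, subject to no constraint and no equivalence relation. This holds on every globally hyperbolic Einstein spacetime of dimension at least four, in every Sobolev regularity, with or without compact support. In four dimensions, with orientable Cauchy hypersurface, the free data are four arbitrary functions. They are related to the geometric data by pseudo-differential operators.

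We then determine when compactly supported free data can be chosen as canonical coordinates. On a closed three-manifold, the obstruction is an index, equal to twice the number of independent Killing fields of the spacetime.
\end{abstract}

\keywords{linearised Einstein equation, Cauchy problem, linearised constraint equation, free data}
\subjclass[2020]{Primary 83C35; Secondary 35L15, 58J40}
\maketitle
\tableofcontents

\section{Introduction}

A gravitational wave in four dimensions is said to have two degrees of freedom at each point of space. On Minkowski spacetime, this count comes from the Fourier transform of transverse traceless tensors \cite{ADM}. In this paper we turn it into a well-posedness theorem on an arbitrary background.

Let $(M,g)$ be a globally hyperbolic vacuum spacetime of dimension $n+1$ with spacelike Cauchy hypersurface $\S$. Initial data satisfying the linearised constraints determine a solution of the linearised Einstein equation up to gauge \cite{FM,FH}. Lindblad Petersen \cite[Thm.~4.18]{P} proved that the resulting map
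\begin{equation}\label{eq:old}
\frac{\text{Constrained data on }\S}{\text{Gauge producing data}}
\longrightarrow
\frac{\text{Solutions on }M}{\text{Gauge solutions}}
\end{equation}
is an isomorphism of topological vector spaces, for compactly supported data of any Sobolev regularity. Its domain is a quotient of the solution space of another differential equation. This quotient is described in \cite[Sec.~5]{P}, by splittings in the tradition of Moncrief \cite{M2}, when $\S$ is closed and totally geodesic.

Our first main result, Theorem \ref{thm:main}, replaces the domain of \eqref{eq:old} by a product of Sobolev spaces. For $n\geq3$ there is a vector bundle $E\to\S$ of rank
\[
r:=\tfrac12(n+1)(n-2)
\]
and, for every $k\in\R\cup\{\infty\}$, an isomorphism of topological vector spaces
\begin{equation}\label{eq:new}
H^k_{loc}(\S,E)\times H^{k-1}_{loc}(\S,E)
\longrightarrow
\frac{\text{Solutions on }M\text{ of regularity }k}{\text{Gauge solutions}}.
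\end{equation}
The same is true for compactly supported data and spatially compactly supported solutions. The free data and the geometric data are obtained from each other by pseudo-differential operators which do not depend on $k$. The gauge solutions have a topological complement, so \eqref{eq:new} lifts to a continuous solution operator in a completely fixed gauge. We allow a cosmological constant and Killing fields, and we assume nothing about the topology, the mean curvature or the ends of $\S$. If $n=3$, then $E=\R\oplus o$, where $o$ is the orientation line bundle. The free data are then those of one scalar and one pseudo-scalar field.

Our second main result, Theorem \ref{thm:canonical}, decides when compactly supported free data can be chosen so that the symplectic form of gravity becomes the standard one. If $\S$ is non-compact, this is possible exactly when that form is non-degenerate modulo gauge. If $\S$ is closed and $n\geq4$, it is always possible. If $\S$ is closed and $n=3$, it is possible exactly when $M$ has no non-zero Killing field. More precisely, linearised gravity then has the phase space of two scalar fields (one twisted by $o$), together with one further canonical pair for each independent Killing field.

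Let us compare with other work. Differential potentials for the linearised constraints on special backgrounds are given by Beig and Chru\'sciel \cite{BC} and by Delay \cite{D}. Delay treats hypersurfaces of spacetimes of constant curvature and, on closed manifolds, obtains all solutions up to a finite-dimensional space. Such potentials are not uniquely determined by the solution. Chen and Klainerman construct solutions of the non-linear constraints on exterior regions from four prescribed scalars, in a perturbative regime; see \cite{CK}. Hintz \cite{H} characterises solvability of the linearised equation with sources. Complete gauge fixing by pseudo-differential operators is used by G\'erard \cite{G} for compact $\S$, and by G\'erard, Molodyk and Wrochna \cite{GMW} in the asymptotically flat case. Palmerduca and Qin \cite{PQ} showed that the complex polarisation bundle of gravitons on Minkowski spacetime is trivial; Lemma \ref{lem:pol} extends this. We know of no earlier bijective parametrisation on a general background.

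The main difficulty is that no Fredholm theory is available on a general non-compact $\S$. We work modulo operators of \emph{locally} finite rank. Two facts make this possible. The gauge operator is of finite type, which we use through an averaging argument of Bogovskii--Reshetnyak type, as developed by Isett, Mao, Oh and Tao \cite{IMOT}. Moreover, properly supported projections with smoothing difference are equivalent up to locally finite rank (Lemma \ref{lem:proj}). What remains is linear algebra in countable dimension, or an index computation if $\S$ is closed. The operators we obtain depend on choices, and they cannot be differential operators (Remark \ref{rmk:sharp}).

Sections \ref{sec:spaces} and \ref{sec:lin} fix the setting. In Section \ref{sec:cauchy} we deduce Theorem \ref{thm:main} from a splitting of the initial data. This splitting and Theorem \ref{thm:canonical} are proved in Section \ref{sec:constraints}, with the help of three lemmas from the appendix.

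\section{The function spaces}\label{sec:spaces}

Throughout, $(M,g)$ is a smooth connected globally hyperbolic spacetime of dimension $n+1\geq3$, and $\S$ is a smooth spacelike Cauchy hypersurface with future unit normal $\nu$. We fix a Cauchy temporal function $t$ having $\S$ as a level set \cite{BS}. The symbol $*$ stands for $c$ or $loc$, and $k\in\R\cup\{\infty\}$. We write $H^k_*$ for the usual Sobolev spaces on $\S$, with $H^\infty_*$ consisting of smooth sections. As in \cite{P}, the Fr\'echet space of finite energy sections on $M$ is
\[
CH^k_{loc}:=\bigcap_{j\geq0}C^j\big(t(M),H^{k-j}_{loc}(\S_\cdot)\big).
\]
Its elements supported in $J(K)=J^+(K)\cup J^-(K)$ for some compact $K\subset\S$ form the space $CH^k_c$, denoted $CH^k_{sc}$ in \cite{P}. Both $H^k_c$ and $CH^k_c$ carry the inductive limit topology.

We use the following result on wave equations, see \cite{BW} and \cite[App.~A.2]{P}. Let $\Box$ be a normally hyperbolic operator and $f\in CH^{k-1}_{loc}$. Then $\Box u=f$ has a unique solution $u\in CH^k_{loc}$ with given $(u,\na_\nu u)|_\S\in H^k_{loc}\times H^{k-1}_{loc}$. For $f=0$ it depends continuously on the data. If the data are supported in $K\subset\S$ and $f$ in $J(K)$, then $u$ is supported in $J(K)$.

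Bundles over $\S$ are Euclidean, and $\langle\cdot,\cdot\rangle$ is the $L^2$ product. A \emph{weighted bundle} is a sum $U=\bigoplus U_i$ with integer weights $w_i$, and
\[
\H^k_*(U):=\bigoplus_i H^{k+w_i}_*(\S,U_i).
\]
Let $\Psi^m(U,U')$ be the space of real, properly supported, classical pseudo-differential operators whose component $U_j\to U'_i$ has order $m+w_j-w'_i$. The principal symbol $\sigma_P$ is taken with respect to these orders. We view it as a map of the complexified bundles over the unit cosphere bundle $S^*\S$. The symbols that occur are precisely those with $\sigma(-\xi)=\overline{\sigma(\xi)}$.

A family of test sections is \emph{locally finite} if the family of its supports is. Consider operators of the form
\[
v\mapsto\sum_i\langle v,a_i\rangle b_i,\qquad a_i,b_i\in C_c^\infty.
\]
They form the class $\F_c$ if $(a_i)$ is locally finite, the class $\F_{loc}$ if $(b_i)$ is, and the class $\F$ if both are. All of them have smooth kernels. The class $\F\subset\Psi^{-\infty}$ is a two-sided ideal in $\Psi^0$. An element of $\F_c$, followed by \emph{any} linear map between spaces of test sections, lies in $\F_c$. Put
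\[
\Psi_*:=\Psi^0+\F_*.
\]
This class is closed under composition. Its elements act continuously on $\H^k_*$ for all $k$ and do not increase wave front sets. We write $\equiv$ for equality modulo $\F$ and $\approx$ for equality modulo $\Psi^{-\infty}$.

A \emph{phase bundle} is a sum of bundles $U\oplus U$ with weights $(w,-1-w)$. Its test sections carry the symplectic form
\[
\omega\big((x,y),(x',y')\big):=\langle x,y'\rangle-\langle y,x'\rangle.
\]
For an operator $P$ between phase bundles, define $P^\dagger$ by $\omega(Pv,v')=\omega(v,P^\dagger v')$. The involution $\dagger$ reverses products, preserves $\Psi^m$ and $\F$, and interchanges $\Psi_c$ and $\Psi_{loc}$. We call $P$ \emph{symmetric} if $P^\dagger=P$. A \emph{projection} is an idempotent operator.

\section{Linearising the Einstein equation}\label{sec:lin}

From now on, $\Ric(g)=\lambda g$ with $\lambda\in\R$. The formulas of this section are classical, see \cite{FM,FH} and \cite[Sec.~3, Sec.~4.3]{P}. With $\overline h:=h-\frac12(\tr_gh)g$ and the wave operator $\Box_L:=\na^*\na-2\mathring R$, the linearised Einstein operator is
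\[
\E(h):=D\Ric_g(h)-\lambda h=\tfrac12\big(\Box_Lh+\L_{(\na\cdot\overline h)^\sharp}g\big).
\]
For all $h$ and all vector fields $V$,
\begin{equation}\label{eq:ids}
\E(\L_Vg)=0,\qquad \na\cdot\overline{\E(h)}=0,\qquad
(\na\cdot\overline{\L_Vg})^\sharp=-(\na^*\na-\lambda)V.
\end{equation}

The fundamental forms $\g$ and $\tk=\na\nu$ of $\S$ satisfy the constraints
\[
\Phi_1:=\Scal(\g)-|\tk|^2+(\tr\tk)^2-(n-1)\lambda=0,\qquad
\Phi_2:=\tilde\na\cdot\tk-d\tr\tk=0.
\]
Their variations in the direction $h$ are $\h=h|_{T\S\times T\S}$ and
\[
\m(X,Y)=\tfrac12\big(\na_\nu h(X,Y)-\na_Xh(\nu,Y)-\na_Yh(\nu,X)-h(\nu,\nu)\tk(X,Y)\big),
\]
and we have
\begin{equation}\label{eq:gauss}
D\Phi_1(\h,\m)=2\overline{\E(h)}(\nu,\nu),\qquad D\Phi_2(\h,\m)=\overline{\E(h)}(\nu,\cdot)|_{T\S}.
\end{equation}
If $h=\L_Vg$ and $V|_\S=N\nu+\beta$, then
\begin{equation}\label{eq:gauge}
\begin{aligned}
\h&=\L_\beta\g+2N\tk,\\
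\m&=\Hess N+\L_\beta\tk+\big(2\tk\circ\tk-\Ric(\g)-(\tr\tk)\tk+\lambda\g\big)N.
\end{aligned}
\end{equation}

It is convenient to replace $\m$ by the variation $\tp$ of the momentum density $(\tk^{ij}-(\tr\tk)\g^{ij})d\mu_\g$. As a tensor, $\tp$ is $\m-(\tr\m)\g$ plus a term of order zero in $\h$. Thus $(\h,\m)\mapsto(\h,\tp)$ is a bundle isomorphism which preserves $H^k_*\times H^{k-1}_*$. We regard $\pi_\S h:=(\h,\tp)$ as a section of the phase bundle
\[
\V:=S^2\S\oplus S^2\S\quad\text{with weights }(0,-1).
\]
Let $G$ and $G'$ denote $\R\oplus T\S$ with weights $1$ and $-2$, respectively. We define the gauge operator $Q\in\Psi^0(G,\V)$ by \eqref{eq:gauge}, so that $\pi_\S\L_Vg=Q(V|_\S)$, and the constraint operator by
\[
C:=-(D\Phi_1,2D\Phi_2^\sharp)\in\Psi^0(\V,G').
\]
Operators from or to $G$ or $G'$ are extended by zero to the phase bundle $G\oplus G'$.

\begin{lemma}\label{lem:Q}
We have $C=Q^\dagger$ and $CQ=0$. The symbol $\sigma_Q$ is injective, and
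\[
\ker\sigma_C(\xi)=\im\sigma_Q(\xi)\oplus(\TT_\xi\oplus\TT_\xi)_\C,
\]
where $\TT_\xi$ is the $r$-dimensional space of trace-free symmetric tensors on $\xi^\perp$.
\end{lemma}

\begin{proof}
Formula \eqref{eq:gauge} is the right hand side of the ADM evolution equations with lapse $N$ and shift $\beta$. These are Hamilton's equations for $-\int(N\Phi_1+2\Phi_2(\beta))d\mu_\g$, see \cite{ADM,FM}. As the background satisfies the constraints, this says $\omega(Qu,v)=\langle u,Cv\rangle$, that is, $C=Q^\dagger$. The identity $CQ=0$ follows from \eqref{eq:ids} and \eqref{eq:gauss}. The remaining claims can be read off from
\begin{align*}
\sigma_Q(N,\beta)&=\big(i(\xi\otimes\beta^\flat+\beta^\flat\otimes\xi),\,N(\g-\xi\otimes\xi)\big),\\
\sigma_C(\h,\tp)&=\big(\h(\xi,\xi)-\tr\h,\,-2i\,\tp(\xi,\cdot)^\sharp\big).\qedhere
\end{align*}
\end{proof}

\section{Well-posedness of the Cauchy problem}\label{sec:cauchy}

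The solutions, gauge solutions, constrained initial data and gauge producing initial data are
\begin{align*}
\Sol^k_*&:=CH^k_*\cap\ker\E,&\G^k_*&:=\{\L_Vg\mid V\in CH^{k+1}_*\},\\
\ID^k_*&:=\H^k_*(\V)\cap\ker C,&\GP^k_*&:=Q\H^k_*(G),
\end{align*}
with the subspace topologies. The map $\pi_\S:\Sol^k_*\to\ID^k_*$ is continuous.

\subsection{Existence and uniqueness up to gauge}

The next two propositions are essentially \cite[Thm.~4.2, Thm.~4.7]{P}. We repeat the arguments in order to include $\lambda\neq0$.

\begin{prop}[Existence]\label{prop:ex}
There is a continuous linear map $\mathcal S:\ID^k_*\to\Sol^k_*$, independent of $k$, with $\pi_\S\mathcal S=1$.
\end{prop}

\begin{proof}
Given $v\in\ID^k_*$, the conditions
\begin{equation}\label{eq:data}
\pi_\S h=v,\qquad h(\nu,\cdot)|_\S=0,\qquad \na\cdot\overline h|_\S=0
\end{equation}
determine $(h,\na_\nu h)|_\S\in H^k_*\times H^{k-1}_*$ as a differential operator applied to $v$. Indeed, the first two determine $h|_\S$ and the tangential part of $\na_\nu h$, and the third then determines $\na_\nu h(\nu,\cdot)$. Let $\mathcal Sv:=h$ solve $\Box_Lh=0$ with these data. This is continuous in $v$, for $*=c$ by the support property.

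Put $V:=(\na\cdot\overline h)^\sharp$, so that $2\E(h)=\L_Vg$. By \eqref{eq:ids}, $(\na^*\na-\lambda)V=0$. Since $V|_\S=0$, we have $g(\na_\nu V,\cdot)=\overline{\L_Vg}(\nu,\cdot)$ along $\S$, and this vanishes by \eqref{eq:gauss}. Hence $V=0$ and $\E(h)=0$.
\end{proof}

\begin{prop}[Uniqueness]\label{prop:un}
Let $h\in\Sol^k_*$ and $\pi_\S h=Qu$ with $u\in\H^k_*(G)$. Then $h=\L_Vg$ for some $V\in CH^{k+1}_*$ with $V|_\S=u$.
\end{prop}

\begin{proof}
Let $V\in CH^k_*$ solve $(\na^*\na-\lambda)V=-(\na\cdot\overline h)^\sharp$, with $V|_\S=u$ and with $\na_\nu V|_\S$ chosen so that $h':=h-\L_Vg$ has $h'(\nu,\cdot)|_\S=0$. By \eqref{eq:ids}, $\na\cdot\overline{h'}=0$ and $\Box_Lh'=0$. As $h'$ satisfies \eqref{eq:data} with $v=0$, it vanishes. Finally, $\na^2V$ is a linear combination of $\na\L_Vg=\na h$ and of curvature terms applied to $V$. So $\na^2V\in CH^{k-1}_*$, which gives $\na V\in CH^k_*$ and then $V\in CH^{k+1}_*$.
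\end{proof}

Taking $h=0$ shows that $V\mapsto V|_\S$ maps the Killing fields of $M$ onto $\ker Q$. This map is injective, because a Killing field solves $(\na^*\na-\lambda)V=0$ and $V|_\S$ determines $\na_\nu V|_\S$. We recover Moncrief's theorem \cite{M1} that
\[
\kappa:=\dim\ker Q
\]
is the dimension of the space of Killing fields of $M$.

\subsection{Well-posedness for free data}

For a bundle $E\to\S$, let $F:=E\oplus E$ be the phase bundle with weights $(0,-1)$.

\begin{thm}[Well-posedness for free data]\label{thm:main}
Let $n\geq3$. There is a vector bundle $E\to\S$ of rank $r$, with $E=\R\oplus o$ if $n=3$, with the following property. For each $*\in\{c,loc\}$ there are $A\in\Psi_*(F,\V)$ and $B\in\Psi_*(\V,F)$ such that, for all $k\in\R\cup\{\infty\}$:
\begin{enumerate}
\item The subspaces $\GP^k_*\subset\ID^k_*$ and $\G^k_*\subset\Sol^k_*$ are closed and topologically complemented.
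\item Both maps
\[
H^k_*(\S,E)\times H^{k-1}_*(\S,E)\xrightarrow{\ A\ }\ID^k_*/\GP^k_*\xrightarrow{\ \mathcal S\ }\Sol^k_*/\G^k_*
\]
are isomorphisms of locally convex topological vector spaces. The inverse of their composition is $[h]\mapsto B\pi_\S h$.
\end{enumerate}
\end{thm}

For $*=c$ and $\lambda=0$, the statement about the second map is the theorem of \cite{P}. Dimension $n=2$, where $r=0$, is covered by Remark \ref{rmk:n2}. Since $A$ and $B$ are pseudo-differential, the theorem also identifies the singularities which cannot be removed by a gauge transformation.

\begin{cor}[A most regular gauge]
Let $h\in\Sol^k_*$ have free data $f=B\pi_\S h$, and put $h_0:=\mathcal SAf\in[h]$. Then $h_0$ depends continuously on $[h]$, and
\[
\WF(\pi_\S h_0)=\WF(f)\subset\WF(\pi_\S h')\quad\text{for every }h'\in[h].
\]
\end{cor}

\begin{proof}
We have $f=B\pi_\S h'$ for all $h'\in[h]$, and $\pi_\S h_0=Af$.
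\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:un}, $\G^k_*=\pi_\S^{-1}(\GP^k_*)$. Together with $\pi_\S\mathcal S=1$, this shows that $\mathcal S$ and $\pi_\S$ induce mutually inverse continuous maps between the two quotients.

Take $A$ and $B$ from Theorem \ref{thm:split} below. Then $A$ has values in $\ID^k_*$, $B$ vanishes on $\GP^k_*$, $BA=1$, and $v-ABv=QLv\in\GP^k_*$ for $v\in\ID^k_*$. This proves (2). The maps $AB$ and $\mathcal SAB\pi_\S$ are continuous projections on $\ID^k_*$ and $\Sol^k_*$, with kernels $\GP^k_*$ and $\G^k_*$. This proves (1).
\end{proof}

\section{The linearised constraint equations}\label{sec:constraints}

The following theorem solves the linearised constraints on every background.

\begin{thm}[Splitting of the initial data]\label{thm:split}
Let $n\geq3$ and let $E$ be the bundle of Lemma \ref{lem:pol}. For each $*\in\{c,loc\}$ there are operators
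\[
A:F\to\V,\qquad B:\V\to F,\qquad L:\V\to G,\qquad R:G'\to\V
\]
in $\Psi_*$ such that
\begin{equation}\label{eq:split}
CA=0,\qquad BQ=0,\qquad BA=1,\qquad QL+AB+RC=1.
\end{equation}
\end{thm}

It follows that $CRC=C$, and that $\H^k_*(\V)=\im Q\oplus\im A\oplus\im RC$ as a topological direct sum. The summands are the gauge part, the free part and the part violating the constraints.

The form $\omega$ descends to $\ID^\infty_c/\GP^\infty_c$, since $C=Q^\dagger$. Our second main result is its normal form.

\begin{thm}[Canonical free data]\label{thm:canonical}
Let $n\geq3$. There are $A\in\Psi_c(F,\V)$ and a subspace $Z\subset\ID^\infty_c$ of at most countable dimension, given the finest locally convex topology, such that
\[
\H^k_c(F)\times Z\to\ID^k_c/\GP^k_c,\qquad(f,z)\mapsto[Af+z],
\]
is a topological isomorphism for all $k$, and such that for smooth $f,f'$
\[
\omega(Af+z,Af'+z')=\omega(f,f')+\omega(z,z').
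\]
Moreover:
\begin{enumerate}
\item If $\S$ is non-compact, then $\omega|_Z=0$. So $Z$ is the null space of $\omega$ on $\ID^\infty_c/\GP^\infty_c$.
\item If $\S$ is closed and $n\geq4$, then $Z=0$.
\item If $\S$ is closed and $n=3$, then $Z$ is symplectic of dimension $2\kappa$. This defect cannot be avoided: if $E'$ is any bundle of rank two and $A'\in\Psi^0(E'\oplus E',\V)$ preserves $\omega$ and satisfies $CA'=0$, then the image of $A'$ in $\ID^k_c/\GP^k_c$ has codimension exactly $2\kappa$.
\end{enumerate}
\end{thm}

\begin{example}
Let $M=\R\times T^3$ be flat, so $\kappa=4$. Each non-zero frequency contributes four dimensions to $\ID/\GP$, just as it does to the data of two scalar fields. Frequency zero contributes $12$ instead of $4$, and the difference is $8=2\kappa$. For four-dimensional de Sitter spacetime, the theorem gives ten further canonical pairs.
\end{example}

\subsection{Polarisations}

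\begin{lemma}\label{lem:pol}
Let $n\geq3$. There are a bundle $E\to\S$ of rank $r$ and a smooth unitary isomorphism $\tau(\xi):E_\C\to(\TT_\xi)_\C$ over $S^*\S$. If $n=3$, one can take $E=\R\oplus o$ and $\tau(-\xi)=\tau(\xi)\operatorname{diag}(1,-1)$.
\end{lemma}

\begin{proof}
Let $n\geq4$, so that $r\geq n$. The bundle $S^2_0\S$ of trace-free tensors has rank $n+r$. The non-injective linear maps $\R^n\to\R^{n+r}$ have codimension $r+1>n$, so a generic bundle map $T^*\S\to S^2_0\S$ is injective. Let $E$ be the orthogonal complement of its image. Over $S^*\S$ we also have $S^2_0\S\cong\TT\oplus T^*\S$, so $E_\C$ and $\TT_\C$ are stably isomorphic there. Stably isomorphic complex bundles of rank $r$ over a manifold of dimension at most $2r$ are isomorphic, since $BU(r)\to BU$ is $(2r+1)$-connected. This applies because $\dim S^*\S=2n-1$. Polar decomposition makes the isomorphism unitary.

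Let $n=3$. The bundle $T^*\S\otimes o$ is orientable. Its second Stiefel--Whitney class is the Wu class $w_2+w_1^2$ of $\S$, which vanishes on every three-manifold. Its structure group thus lifts to the $2$-connected group $\mathrm{Spin}(3)$, and it has an orthonormal frame $\theta_1,\theta_2,\theta_3$. The projection $\zeta$ of $\theta_1+i\theta_2$ to $(\xi^\perp\otimes o)_\C$ never vanishes. The tensor $\zeta\otimes\zeta$ on the plane $\xi^\perp$ has rank one, so its trace-free part is non-zero. Normalising it gives a unit section $w(\xi)=w(-\xi)$ of $\TT_\C$.

The covector $\xi$ and an orientation of the tangent space orient the plane $\TT_\xi$. Rotation by a right angle therefore defines a skew isometry $\star_\xi:\TT_\xi\otimes o\to\TT_\xi$ with $\star_{-\xi}=-\star_\xi$. By skewness, $\star_\xi\overline w$ is orthogonal to $w$ in the Hermitian product. Put $\tau(\xi)(x,y):=xw+\star_\xi(\overline w\otimes y)$.
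\end{proof}

Define a symbol $a(\xi):F_\C\to(\TT_\xi\oplus\TT_\xi)_\C\subset\V_\C$, $(x,y)\mapsto(x',y')$, by
\begin{equation}\label{eq:a}
x'+iy'=\tau(\xi)(x+iy),\qquad x'-iy'=\overline{\tau(-\xi)}(x-iy).
\end{equation}
Then $a(-\xi)=\overline{a(\xi)}$. The sesquilinear extension of the fibrewise symplectic form is a multiple of the Hermitian form $|x+iy|^2-|x-iy|^2$, so $a^\dagger a=1$. If $n=2$, we put $E=0$ and $a=0$. The next three subsections apply to all $n\geq2$.

\subsection{Fixing the gauge up to locally finite rank}

\begin{lemma}\label{lem:L}
There is $L_0\in\Psi^0(\V,G)$ with $L_0Q\equiv1$, $L_0QL_0=L_0$ and $L_0L_0^\dagger=0$.
\end{lemma}

\begin{proof}
We first find $L_1\in\Psi^0$ with $L_1Q\equiv1$. Since $\sigma_Q$ is injective, $Q$ has a left parametrix, with remainder $S\in\Psi^{-\infty}$. Take a partition of unity subordinate to a locally finite cover by relatively compact coordinate balls, and let $\phi\in C_c^\infty(O)$ be one of its members. It suffices to write $S\phi$ as $S'Q$ plus an operator of finite rank, where $S'$ and that operator have smooth kernels, compactly supported in $\S\times O$, with images in $S(C_c^\infty(O))$. These terms can then be summed over the partition.

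By \eqref{eq:gauge}, all second derivatives of $u=(N,\beta)$ can be expressed through $ju:=(u,\partial u)$ and the $1$-jet of $Qu$. On $O$ we thus have
\[
\partial_i(ju)=M_i\,ju+D_iQu,
\]
with smooth matrices $M_i$ and differential operators $D_i$. Solve this ordinary differential equation along the segment from $z$ to $x$, and average over $z$ against $\eta\in C_c^\infty(O)$ with $\int\eta=1$. We obtain $u=S_1u+KQu$ on $O$. Here $S_1$ has a smooth kernel supported in $O\times\supp\eta$, and
\[
Kv(x)=\sum_i\int_0^1\!\!\int\eta(z)\,\Gamma_i(x,z,\vartheta)\,(D_iv)\big(z+\vartheta(x-z)\big)\,dz\,d\vartheta
\]
with smooth $\Gamma_i$. If an operator $S_2$ has a smooth kernel, compactly supported in $\S\times O$, then so has $S_2K$. This follows from the substitution $(x,z)\mapsto(z+\vartheta(x-z),x-z)$, whose Jacobian has modulus one for all $\vartheta$, and from the convexity of $O$.

Choose $\psi\in C_c^\infty(O)$ equal to one near $\supp\eta\cup\supp\phi$, and put $s:=\psi S_1$. Then $(1-s)\psi=\psi KQ$. Lemma \ref{lem:calc} gives $\gamma^2(1-s)=1-e$ with $e$ of finite rank. Hence
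\[
S\phi=(S\phi\gamma^2\psi K)Q+S\phi e\psi,
\]
which has the required form. So $L_1$ exists.

By Lemma \ref{lem:unit}, there is a projection $e_0\in\F$ with $(L_1Q-1)(1-e_0)=0$. Then $L_2:=(1-e_0)L_1$ satisfies $L_2Q\equiv1$ and $L_2QL_2=L_2$. Put $L_0:=L_2(1-\frac12L_2^\dagger C)$. From $CQ=0$ we get $L_0Q=L_2Q$, which gives the first two properties. Using also $L_2^\dagger CL_2^\dagger=L_2^\dagger$,
\[
L_0L_0^\dagger=L_2L_2^\dagger-\tfrac12L_2L_2^\dagger CL_2^\dagger-\tfrac12L_2QL_2L_2^\dagger=0.\qedhere
\]
\end{proof}

The operators $QL_0$ and $L_0^\dagger C$ are thus projections which annihilate each other. Consequently
\[
\Pi:=1-QL_0-L_0^\dagger C
\]
is a symmetric projection. With the projections $f_0:=1-L_0Q$ and $f_2:=1-CL_0^\dagger=f_0^\dagger$, which lie in $\F$, we have
\begin{equation}\label{eq:Pi}
\Pi Q=Qf_0,\qquad C\Pi=f_2C.
\end{equation}
The symbol $\sigma_\Pi$ has rank $n(n+1)-2(n+1)=2r$.

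\subsection{Free data up to locally finite rank}

In this subsection and the next, images are taken on test sections.

\begin{lemma}\label{lem:T}
There are $T\in\Psi^0(F,\V)$ with symbol $\sigma_\Pi a$ and a symmetric projection $e\in\F(F,F)$ such that
\[
\Pi T=T,\qquad CT=0,\qquad Te=0,\qquad T^\dagger T=1-e,\qquad TT^\dagger\equiv\Pi.
\]
If $\S$ is non-compact, then $\omega$ has infinite rank on $\im e$ and on $\ker C\cap\im(\Pi-TT^\dagger)$.
\end{lemma}

\begin{proof}
\emph{Step 1: modulo smoothing operators.} Let $A_1$ be an operator with symbol $a$, followed by $\Pi$. From $\sigma_Ca=0$ we get $a^\dagger\sigma_Q=0$, and so $a^\dagger\sigma_\Pi a=a^\dagger a=1$. Hence $A_1^\dagger A_1=1+\Theta$ with a symmetric $\Theta\in\Psi^{-1}$. Put $A_0:=A_1(1+\Theta)^{-1/2}$, where the second factor is an asymptotic sum of the binomial series. Then $A_0^\dagger A_0\approx1$. Modulo $\Psi^{-\infty}$, the operator $\Pi-A_0A_0^\dagger$ is a projection, and its symbol has rank $2r-2r=0$. A projection of negative order is smoothing, so $A_0A_0^\dagger\approx\Pi$.

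\emph{Step 2: modulo $\F$.} We work on $F\oplus\V$ and extend all operators by zero. Let $\pi_1$ and $\pi_2=\pi_1^\dagger$ be the projections onto the two summands of $F$, and let $1_F=\pi_1+\pi_2$. We use a symplectic form of Whitehead's lemma. Put
\[
N_1:=A_0\pi_1-\pi_2A_0^\dagger,\qquad N_2:=A_0\pi_2-\pi_1A_0^\dagger.
\]
Then $N_i^\dagger=-N_i$. Moreover $N_1^2=-\pi_2A_0^\dagger A_0\pi_1\approx0$ and $N_1^3=0$, and likewise for $N_2$. The exponentials in
\[
W:=\exp(N_1)\exp(N_2)\exp(N_1)
\]
are therefore finite sums. So $W\in\Psi^0$ and $W^\dagger=W^{-1}$ exactly. Multiplying out $(1+N_1)(1+N_2)(1+N_1)\pi_i$ gives $W\pi_i\approx A_0\pi_i$ for $i=1,2$. Hence $p:=W1_FW^\dagger$ is a symmetric projection with $p\approx\Pi$. Let $U$ be given by Lemma \ref{lem:proj} for $p$ and $q=\Pi$. Then $T_0:=UW1_F$ satisfies
\[
\Pi T_0=T_0,\qquad T_0\approx A_0,\qquad T_0^\dagger T_0\equiv1,\qquad T_0T_0^\dagger\equiv\Pi.
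\]
By \eqref{eq:Pi}, also $CT_0\equiv0$.

\emph{Step 3: removing the errors.} By Lemma \ref{lem:unit}, there is an orthogonal projection in $\F(E,E)$ whose diagonal action $e'$ on $F$ satisfies
\[
(T_0^\dagger T_0-1)(1-e')=0,\qquad CT_0(1-e')=0.
\]
If $\S$ is closed, let $e'':=0$. Otherwise choose a locally finite sequence of disjoint balls, and in each a non-zero test section of $E$ annihilated by $e'$. Let $e''$ be the diagonal action of the orthogonal projection onto their span. Then $e:=e'+e''$ and $T:=T_0(1-e)$ satisfy the five relations.

Finally, $T_0$ preserves $\omega$ on $\im e''$, and $CT_0e''=0$, $T^\dagger T_0e''=0$. So $T_0$ embeds $\im e''$ symplectically into $\ker C\cap\im(\Pi-TT^\dagger)$. This proves the last claim.
\end{proof}

\subsection{The remainder}

The operator $f_1:=\Pi-TT^\dagger$ is a symmetric projection in $\F$. By \eqref{eq:Pi} and Lemma \ref{lem:T},
\[
f_1Q=Qf_0,\qquad Cf_1=f_2C,\qquad f_1T=0.
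\]
The spaces $X_i:=\im f_i$ and $Y:=\im e$ have at most countable dimension, and $X_0\xrightarrow{Q}X_1\xrightarrow{C}X_2$ is a complex. Choose complements such that
\[
X_1=QX_0\oplus X\oplus X',\qquad X_1\cap\ker C=QX_0\oplus X.
\]
The three projections of $X_1$ can be written as $Ql$, $b$ and $l'C$, with linear maps $l:X_1\to X_0$ and $l':X_2\to X_1$. Put
\[
L:=L_0+lf_1,\qquad R:=L_0^\dagger+l'f_2,\qquad P:=bf_1.
\]
Then $L,R\in\Psi_c$, the operator $P\in\F_c$ is a projection onto $X$, and
\begin{equation}\label{eq:homotopy}
1=QL+TT^\dagger+P+RC,\qquad PQ=CP=PT=T^\dagger P=0.
\end{equation}

\begin{lemma}\label{lem:count}
If $\S$ is non-compact, then $\omega$ has infinite rank on $X$ and on $Y$. If $\S$ is closed, then $X$ and $Y$ are finite-dimensional symplectic spaces, and
\[
\dim X-\dim Y=2\kappa-\ind\sigma,\qquad
\sigma:=(\sigma_Q,a,\sigma_C^*):(G\oplus F\oplus G')_\C\to\V_\C.
\]
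Here $\ind\sigma$ is the index of an elliptic operator with symbol $\sigma$.
\end{lemma}

\begin{proof}
The first claim follows from Lemma \ref{lem:T}, as $QX_0$ is $\omega$-orthogonal to $\ker C$.

Let $\S$ be closed. The images $X_1$ and $Y$ of symmetric projections are symplectic. For $x\in X_1$ we have $\langle u,Cx\rangle=\omega(Qu,x)=\omega(Qf_0u,x)$. So $X_1\cap\ker C$ is the $\omega$-orthogonal space of $QX_0$ in $X_1$. Since $\ker Q\subset X_0$, it follows that $X$ is symplectic and
\[
\dim X=\dim X_1-2(\dim X_0-\kappa).
\]
The operator $(Q,T,L_0^\dagger)$ maps $\ker f_0\oplus\ker e\oplus\ker f_2$ bijectively onto $\ker f_1$, with inverse $(L_0,T^\dagger,C)$. As $\dim X_2=\dim X_0$, its index is
\[
2\dim X_0+\dim Y-\dim X_1=2\kappa+\dim Y-\dim X.
\]
Its symbol is joined to $\sigma$ by a straight line of isomorphisms. Indeed, $\sigma_\Pi a-a$ has values in $\im\sigma_Q$, and $\sigma_C$ composed with any convex combination of $\sigma_{L_0^\dagger}$ and $\sigma_C^*$ is positive definite.
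\end{proof}

\begin{lemma}\label{lem:index}
Let $\S$ be closed. If $n=3$, then $\dim X-\dim Y=2\kappa$. If $n\geq4$, then $\tau$ can be chosen so that $\dim X=\dim Y$.
\end{lemma}

\begin{proof}
We use the Atiyah--Singer theorem \cite{AS}. For the role of parity in such index problems, compare \cite{SS}.

Let $n=3$. By Lemma \ref{lem:pol} and \eqref{eq:a}, each column of $\sigma$ is even or odd in $\xi$. So $\sigma(-\xi)$ differs from $\sigma(\xi)$ by an automorphism of $G\oplus F\oplus G'$ which is independent of $\xi$, and both symbols have the same index. In odd dimensions, the map $\xi\mapsto-\xi$ reverses the orientation of $T^*\S$ and hence the sign of the index. Therefore $\ind\sigma=0$.

Let $n\geq4$. Since $r\geq n$, we have $\pi_{2n-1}(U(r))=\mathbb Z$. Its elements give unitary automorphisms $u$ of $E_\C$ over $S^*\S$, equal to one outside a small ball in $S^*\S$, with arbitrary index. Replacing $\tau$ by $\tau u$ multiplies $a$ by $u(\xi)\oplus\overline{u(-\xi)}$. The second summand is the symbol of the complex conjugate operator, so $\ind\sigma$ changes by $2\ind u$. The number $\dim X-\dim Y$ is even by Lemma \ref{lem:count}, so it can be made zero.
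\end{proof}

\subsection{Proofs of the theorems}

Let $n\geq3$ and choose $\tau$ as in Lemma \ref{lem:index} if $\S$ is closed. Suppose that $\theta:Y\to X$ is an injective linear map and that $X=\theta Y\oplus Z$. Split $P=P_Y+P_Z$ accordingly, and put
\[
A:=T+\theta e,\qquad B:=T^\dagger+\theta^{-1}P_Y.
\]
These operators lie in $\Psi_c$. Lemma \ref{lem:T} and \eqref{eq:homotopy} give $AB=TT^\dagger+P_Y$ and
\begin{equation}\label{eq:Z}
\begin{gathered}
CA=0,\qquad BQ=0,\qquad BA=1,\qquad P_ZQ=P_ZA=BP_Z=CP_Z=0,\\
QL+AB+P_Z+RC=1.
\end{gathered}
\end{equation}
By density, these identities hold on $\H^k_c$ for all $k$.

\begin{proof}[Proof of Theorem \ref{thm:split}]
Let $*=c$. If $\S$ is non-compact, then $X$ and $Y$ both have countably infinite dimension. If $\S$ is closed and $n\geq4$, they have the same finite dimension. In both cases we take $\theta$ bijective, and \eqref{eq:Z} becomes \eqref{eq:split}.

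Let $\S$ be closed and $n=3$, so that $\dim Z=2\kappa$. We claim that there is an elliptic $K\in\Psi^0(F,F)$ of index $2\kappa$. Consider the Bott symbol
\[
\mathsf b(z):=z\wedge+(z\wedge)^*:\Lambda^{\mathrm{even}}\C^3\to\Lambda^{\mathrm{odd}}\C^3,\qquad z\in\C^3.
\]
It is a $4\times4$ matrix, invertible for $z\neq0$, with $\mathsf b(\overline z)=\overline{\mathsf b(z)}$. Since $\pi_2(GL_4(\R))=0$, there is a smooth $\mathsf b_0:\R^3\to GL_4(\R)$ which equals $\mathsf b(x)$ for $|x|\geq1$. Let $\phi\geq0$ be smooth and supported in the unit ball, with $\phi(0)>0$. In a chart over which $F$ is trivial, the symbol $\mathsf b_0(x)^{-1}\mathsf b(x+i\phi(x)\xi)$ satisfies the reality condition and is the identity for $|x|\geq1$. Extended by the identity, it represents the Bott generator and so has index $\pm1$ \cite{AS}. A suitable integer power of it proves the claim.

After a change of finite rank, $K$ has a right inverse $K'\in\Psi^0$. Choose a linear bijection $\iota:\ker K\to Z$. Replacing $A$ and $B$ by
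\[
AK+\iota(1-K'K)\qquad\text{and}\qquad K'B+\iota^{-1}P_Z
\]
turns \eqref{eq:Z} into \eqref{eq:split}.

Finally, apply $\dagger$ to \eqref{eq:split}. Since $C=Q^\dagger$, the operators $(B^\dagger,A^\dagger,R^\dagger,L^\dagger)$ satisfy \eqref{eq:split} in place of $(A,B,L,R)$. They lie in $\Psi_{loc}$, which settles the case $*=loc$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:canonical}]
We choose $\theta$ symplectic. If $\S$ is non-compact, let $Z$ be the null space of $\omega|_X$. A complement of $Z$ in $X$ and the space $Y$ are both symplectic of countably infinite dimension. The Gram--Schmidt process gives them Darboux bases, and we let $\theta$ map one to the other. If $\S$ is closed, let $\theta$ be a symplectic embedding and $Z$ the $\omega$-orthogonal complement of its image. Lemma \ref{lem:index} gives $\dim Z$.

By \eqref{eq:Z}, the map in the theorem is an isomorphism with inverse $[v]\mapsto(Bv,P_Zv)$. Here $P_Z$ is continuous into $Z$, since it has finite rank on the sections supported in any fixed compact set. The formula for $\omega$ follows from $T^\dagger T=1-e$ and $T^\dagger X=0$.

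It remains to prove the last claim in (3). Put $U:=T^\dagger A'$. From $CA'=0$ and $A'^\dagger Q=0$ we get
\[
U^\dagger U\approx A'^\dagger\Pi A'=A'^\dagger A'=1.
\]
So $\sigma_U$ is an isometry for the Hermitian forms $|x+iy|^2-|x-iy|^2$ of signature $(2,2)$. By polar decomposition, it is homotopic to a direct sum of two unitary isomorphisms $E'_\C\to E_\C$ over $S^*\S$.

Each of these has index zero. To see this, pass to a finite cover on which $E$ and $E'$ are orientable; this multiplies the index by the number of sheets. The complexified bundles then have structure group $SU(2)$, so they are trivial over the three-manifold. The Todd class is one for dimensional reasons. Hence the index of $u:S^*\S\to U(2)$ is a multiple of $\int_{S^*\S}\tr(u^{-1}du)^5$. The integrand is the pull-back of a $5$-form on the $4$-dimensional group $U(2)$, and vanishes. Thus $\ind U=0$.

By \eqref{eq:homotopy}, the map $T^\dagger:\ID^k_c/\GP^k_c\to\H^k_c(F)$ has kernel $X$ and cokernel $Y$, so its index is $2\kappa$. The map into $\ID^k_c/\GP^k_c$ induced by $A'$ therefore has index $-2\kappa$. It is injective, with left inverse $A'^\dagger$.
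\end{proof}

\begin{remark}[Dimension $2+1$]\label{rmk:n2}
If $n=2$, then $T=0$ and \eqref{eq:homotopy} reads $1=QL+P+RC$. Use $P$ (for $*=c$) or $P^\dagger$ (for $*=loc$) in place of $AB$ in the proof of Theorem \ref{thm:main}. This shows that part (1) and the statement about $\mathcal S$ remain true. Since $P$ has a smooth kernel, every solution is gauge equivalent to a smooth one.
\end{remark}

\begin{remark}[Sharpness]\label{rmk:sharp}
Suppose that operators $A',B'\in\Psi_*$ have the properties in Theorem \ref{thm:main} for some bundle $E'$. Then $T^\dagger A'$ and $B'T$ are inverse to each other up to operators with smooth kernels. So $E'$ has rank $r$, and $\sigma_{A'}$ maps onto $\ker\sigma_C/\im\sigma_Q$. Moreover, $A'$ is not a differential operator. Otherwise its $\h$-component would be a bundle map, whose values satisfy $\h(\xi,\xi)=\tr\h$ for all unit $\xi$ and hence vanish. This contradicts the surjectivity just noted.
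\end{remark}

\appendix

\section{Some properly supported operators}

We call $s$ a \emph{block operator} if $s=\sum_js_j$, where $s_j$ has a smooth kernel supported in $K_j\times K_j$ and the compact sets $K_j\subset\S$ are disjoint and locally finite. A single block is allowed.

\begin{lemma}\label{lem:calc}
For a real block operator $s$ there are real operators $\gamma$ and $e$ such that $\gamma-1$ and $e$ are block operators for the same sets $K_j$, and
\[
e\in\F,\qquad e^2=e,\qquad\gamma e=0,\qquad\gamma^2(1-s)=1-e.
\]
They commute with each other and with every element of $\Psi^0$ that commutes with all $s_j$. On a phase bundle, they are symmetric if $s$ is.
\end{lemma}

\begin{proof}
It suffices to treat one block $s$, which is compact on $L^2$. Choose $\varepsilon\in(0,1)$ such that no eigenvalue has modulus $\varepsilon$. Define $\gamma$ and $e$ by holomorphic functional calculus, using the functions $(1-z)^{-1/2}$ and $0$ for $|z|<\varepsilon$, and the functions $0$ and $1$ for $|z|>\varepsilon$. The identities follow, both operators are real, and $e$ has finite rank. For $z$ in the resolvent set,
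\[
(z-s)^{-1}=z^{-1}+z^{-2}s+z^{-2}s(z-s)^{-1}s.
\]
So the resolvent is $z^{-1}$ plus a smooth kernel supported in the block, depending continuously on $z$. It inverts $z-s$ on test sections, and therefore inherits the commutation and symmetry properties of $s$. Contour integration finishes the proof.
\end{proof}

The proof of the next lemma is modelled on smooth orthogonal cut-offs as in \cite{CM}.

\begin{lemma}\label{lem:unit}
Every locally finite family of test sections lies in the span of a locally finite $L^2$-orthonormal family of test sections. In particular, for finitely many $f\in\F$ with a common domain, there is an orthogonal projection $e\in\F$ such that $f(1-e)=0$ for each of them. If the domain is $E\oplus E$, then $e$ can be taken to be the diagonal action of a projection on $E$.
\end{lemma}

\begin{proof}
We may assume that $\S$ is non-compact. Let $\mathcal X$ be the span of the family. Choose $\chi_j\in C_c^\infty(\S,[0,1])$, $j\geq1$, whose supports exhaust $\S$, with $\chi_{j+1}=1$ near $\supp\chi_j$. Put $O_j:=\{0<\chi_j<1\}$. The form $\langle\chi_j(1-\chi_j)v,v'\rangle$ on $\mathcal X$ is positive semi-definite and has finite rank. So it equals $\langle y_jv,y_jv'\rangle$ for a linear map $y_j:\mathcal X\to C_c^\infty(O_j)$ of finite rank. We can take the image of $y_j$ orthogonal to $\mathcal X+\chi_j\mathcal X$, since this imposes only finitely many conditions.

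With $t_j:=\chi_j+y_j$ and $t_0:=0$, we get
\[
\langle t_jv,t_lv'\rangle=\langle\chi_jv,v'\rangle\qquad\text{for }1\leq j\leq l.
\]
The spaces $(t_j-t_{j-1})\mathcal X$ are therefore mutually orthogonal. They are finite-dimensional and have locally finite supports. Their sum contains $\mathcal X$, because $t_jv=v$ for large $j$. Choose an orthonormal basis in each.

For $f=\sum\langle\cdot,a_i\rangle b_i$, apply this to the $a_i$, or to their components, and let $e$ be the orthogonal projection onto the span obtained.
\end{proof}

The last lemma combines Kato's formula for pairs of projections \cite[Ch.~I, \S4.6]{K} with a decomposition into alternating shells, as in coarse Mayer--Vietoris arguments \cite{HRY}.

\begin{lemma}\label{lem:proj}
Let $p,q\in\Psi^0$ be symmetric projections on a phase bundle with $p\approx q$. Then there is $U\in\Psi^0$ with
\[
U=qUp,\qquad U\approx p,\qquad U^\dagger U\equiv p,\qquad UU^\dagger\equiv q.
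\]
\end{lemma}

\begin{proof}
Write $p\sim q$ if such a $U$ exists. This relation is symmetric and transitive.

\emph{Step 1: a special case.} The operator $d:=p-q$ satisfies $pd^2=d^2p=p-pqp$ and $qd^2=d^2q=q-qpq$. Suppose that $d=\sum d_j$ is a block operator and that $p$ commutes with every $d_j^2$. Then so does $q=p-d$. Apply Lemma \ref{lem:calc} to $s=d^2$ and put $U:=qp\gamma$. Then $U\approx p$, and
\[
U^\dagger U=p\gamma^2(1-s)=p(1-e),\qquad UU^\dagger=q(1-e).
\]
So $p\sim q$. If $\S$ is closed, this finishes the proof, with a single block.

\emph{Step 2: interpolating between $p$ and $q$.} Let $\S$ be non-compact. There is a proper smooth function $\rho\geq0$ with $|\rho(x)-\rho(y)|\leq1$ on the supports of the kernels of $p$ and $q$. Indeed, take $\rho=\sum(1-\chi_j)$ with $\chi_j$ as in the previous proof, where $\chi_{j+1}=1$ also at all points linked to $\supp\chi_j$ by these kernels. Choose a smooth function $\chi$ on $\S$ which, on $\{20j+1\leq\rho\leq20j+19\}$, equals $0$ for even $j$ and $1$ for odd $j$. Put
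\[
w:=2p-1+\chi(q-p)+(q-p)\chi,\qquad s:=1-w^2.
\]
Both operators are symmetric, and $s\approx0$.

On sections supported in $\{20j+3<\rho<20j+17\}$, the operator $w^2$ agrees with $(2p-1)^2=1$ or with $(2q-1)^2=1$. Also, $|\rho(x)-\rho(y)|\leq2$ on the support of the kernel of $s$. By symmetry, $s=\sum s_j$ is a block operator for the sets $\{|\rho-20j|\leq3\}$. The commutators $[w,s_j]$ have kernels with disjoint supports, and their sum is $[w,s]=0$. So each of them vanishes.

With $\gamma$ and $e$ from Lemma \ref{lem:calc}, the operator $w':=w\gamma+e$ is symmetric and
\[
w'^2=(1-s)\gamma^2+e=1.
\]
Hence $p':=\frac12(1+w')$ is a symmetric projection. The difference $w'-w$ is a block operator for the sets $\{|\rho-20j|\leq4\}$.

\emph{Step 3: conclusion.} It follows that $p-p'$ is a block operator for the sets
\[
\{20j-4\leq\rho\leq20j+24\}
\]
with $j$ odd, and that $q-p'$ is one for the same sets with $j$ even. In each case, the values of $\rho$ on distinct blocks differ by at least $12$. The argument with disjoint supports shows that $p$ commutes with the square of each block of $p-p'$, and likewise for $q$. Step 1 gives $p\sim p'$ and $q\sim p'$.
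\end{proof}

\end{document}
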